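\documentclass[10pt,a4paper,reqno]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\sD}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\nabla}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
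\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{Spin(7)-structures with small torsion and limits of the gradient flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study sequences of Spin(7)-structures of unit volume on compact $8$-manifolds whose torsion tends to zero in $L^p$. The scale-invariant exponent is $p=8$. Our main result holds for every $p>2$: if the metrics have uniformly Euclidean volume growth and satisfy a uniform Poincar\'e inequality, then a subsequence converges to a compact space with a smooth torsion-free Spin(7)-structure outside a closed set of codimension at least four. No bound on the curvature or the injectivity radius is assumed, and the statement is false for $p<2$. We deduce that an immortal solution of the gradient flow of Spin(7)-structures, with uniformly equivalent metrics and any polynomial lower bound on the scalar curvature, subconverges to a torsion-free structure outside a set of codimension at least six.
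\end{abstract}

\section{Introduction}

A Spin(7)-structure on an $8$-manifold $M$ is a $4$-form $\Phi$ of a special algebraic type. It induces a metric $g$, which is Ricci-flat with holonomy in Spin(7) when the torsion $T$ of $\Phi$ vanishes. The known compact examples with full holonomy come from gluing constructions, beginning with those of Joyce \cite{Jo}. To search for torsion-free structures without gluing, Dwivedi \cite{Dw} introduced the negative gradient flow of
\[
E(\Phi)=\frac12\int_M|T|^2\vol
\]
and proved that it is well posed for a short time. Any approach of this kind has to answer the following question. \emph{If the torsion tends to zero in an integral norm, does one obtain a torsion-free structure in the limit?}

\medskip\noindent
The difficulty is one of scaling. The integral $\int|T|^p\vol$ is scale-invariant for $p=8$, and for $p<8$ its smallness allows arbitrary behaviour in small balls. The answers known to us all assume control of the small scales. Joyce's theorem \cite[Ch.~13]{Jo} assumes bounds on the curvature and injectivity radius, and a correction to a closed form which is small relative to these bounds. For the closely related spinor flow of Ammann--Weiss--Witt \cite{AWW}, Schiemanowski \cite{Sc} proved convergence for initial data close to a parallel spinor in a high Sobolev norm. Duthie found homogeneous solutions of the gradient flow \cite{Du1}. He also proved a compactness theorem for a class of Spin(7) flows, assuming bounds on the curvature, $T$, $\del T$ and the injectivity radius \cite{Du2}; the gradient flow lies outside that class. On the Riemannian side, Cheeger--Colding theory has been extended to Ricci curvature in $L^q$ with $q>n/2$ \cite{PW,TZ} and in the Kato class \cite{CMT}. Since $\Ric$ scales like $|T|^2$, these conditions correspond to $p\ge8$.

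\medskip\noindent
We answer the question for all $p>2$, under a hypothesis which involves no derivatives of the metric.

\begin{definition}
A compact connected Riemannian $8$-manifold is \emph{$\Lambda$-regular} if, for all $x$, all $0<r\le\operatorname{diam}M$ and all Lipschitz functions $f$,
\[
\Lambda^{-1}r^8\le\Vol B_r(x)\le\Lambda r^8,\qquad
\fint_{B_r(x)}\Big|f-\fint_{B_r(x)}f\Big|\le\Lambda r\fint_{B_{\Lambda r}(x)}|\del f|.
\]
\end{definition}

\noindent
This condition is scale-invariant. It holds with a uniform $\Lambda$ for any family of uniformly equivalent metrics, that is, $C^{-1}g_0\le g\le Cg_0$ with $g_0$ fixed and $C$ arbitrarily large. By the Bishop--Gromov and Buser inequalities, it also holds for all torsion-free structures of unit volume and bounded diameter.

\begin{theorem}\label{thm:main}
Let $p>2$. Let $(M_k,\Phi_k)$ be $\Lambda$-regular manifolds with Spin(7)-structures of unit volume, and suppose that $\|T_k\|_{L^p}\to0$. After passing to a subsequence, there is a compact metric space $(X,d)$, with Hausdorff measure $\cH^8$, such that the following hold.
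\begin{enumerate}[(i)]
\item $(X,d,\cH^8)$ is an $\mathrm{RCD}(0,8)$ space and $\cH^8(X)=1$. There is a distance $d_\infty$ with $C(\Lambda)^{-1}d\le d_\infty\le d$ such that $M_k\to(X,d_\infty,\cH^8)$ in the measured Gromov--Hausdorff sense, inside some metric space $Z$. The heat kernels converge to that of $(X,d,\cH^8)$.
\item There is a closed set $S\subset X$ of Hausdorff dimension at most $4$ such that $X\setminus S$ is a smooth manifold with a smooth torsion-free Spin(7)-structure $\Phi$, whose metric locally induces $d$.
\item Every compact $K\subset X\setminus S$ has a neighbourhood $U\subset Z$ with maps $F_k\colon U\cap M_k\to X\setminus S$ such that $|dF_k|$ is uniformly bounded, $\sup_z d_Z(F_k(z),z)\to0$, and
\[
\int_{U\cap M_k}|F_k^*\Phi-\Phi_k|^2\vol_k\longrightarrow0.
\]
\item If $M_k=M$ and the metrics are uniformly equivalent, then $X$ is bi-Lipschitz homeomorphic to $M$ and $S$ has Hausdorff dimension at most $2$.
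\end{enumerate}
For $p<2$ the theorem is false, even for uniformly equivalent metrics.
\end{theorem}

\noindent
The dimension bound in (ii) is attained when Joyce's manifolds degenerate to flat orbifolds. The distances $d$ and $d_\infty$ can differ (Remark~\ref{rem:short}), so the proof cannot rely on the distance functions of $M_k$.

\medskip\noindent
We do not decide the endpoint $p=2$. Along the gradient flow, however, the normalized energy decays like $1/t$, and we prove the estimate
\[
\int_M|T|^4\le C\int_M\big(|\operatorname{grad}E|^2+R_-^2\big)
\]
for every Spin(7)-structure, where $R_-$ is the negative part of the scalar curvature. Because Theorem~\ref{thm:main} allows $p$ arbitrarily close to $2$, we obtain the following.

\begin{theorem}\label{thm:flow}
Let $\Phi(t)$, $t\in[0,\infty)$, solve the gradient flow \eqref{GF} on a compact connected $8$-manifold $M$. Suppose that, for some $\Lambda$, some $N\ge0$ and all large $t$, the metric $g(t)$ is $\Lambda$-regular and has scalar curvature $R\ge-t^N$. Then there are times $t_k\to\infty$ such that the unit volume rescalings of $\Phi(t_k)$ converge to a torsion-free structure as in Theorem~\ref{thm:main}(i)--(iii). If the metrics $g(t)$ are uniformly equivalent, the limit space is bi-Lipschitz homeomorphic to $M$ and is smooth outside a closed set of dimension at most $2$.
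\end{theorem}

\noindent
Long-time existence is a hypothesis here. On the other hand, the initial structure need not be close to a torsion-free one, the existence of a torsion-free structure is not assumed, and the Riemann tensor may blow up at any rate.

\medskip\noindent
We now describe the proof, which also gives the organization of the paper. The results we quote are collected in \S\ref{sec:prelims}. In the Bochner formula for a function $v$, the torsion contributes an error $\int|T|^2|\del v|^2$, and for $p$ near $2$ there is no gradient estimate to control it. In \S\ref{sec:bochner} we therefore replace the Laplacian by an operator $u\mapsto\Div\sigma$, where $\sigma=\del u$ for small gradients and $|\sigma|$ grows like a small power of $|\del u|$ for large ones. The error becomes $\int|T|^2|\sigma|^2$, which can be absorbed. The resulting estimate shows that the modification is active only on a small set, and this gives the RCD condition in \S\ref{sec:limit}. In \S\ref{sec:reg} we prove smoothness near regular points, using the first order system satisfied by $\Phi$ in harmonic coordinates. In \S\ref{sec:proof} we bound the singular set, show that no volume is lost, and prove Theorem~\ref{thm:main}. The flow is treated in \S\ref{sec:flow}.

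\medskip\noindent
We work in orthonormal frames, sum over repeated indices, and take norms of tensors by full contraction. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $p$ and $\Lambda$.

\section{Preliminaries}\label{sec:prelims}

\subsection{Spin(7)-structures and their torsion}

We follow the conventions of \cite{Ka,Dw}. In a suitable oriented orthonormal frame, $\Phi$ is the standard Cayley form $\Phi_0$, whose stabilizer in $\mathrm{GL}(8,\R)$ is Spin(7). It is self-dual and $\Phi\wedge\Phi=14\vol$. The map $\beta\mapsto\star(\Phi\wedge\beta)$ has eigenvalue $-3$ on $\Lambda^2_7$ and $1$ on $\Lambda^2_{21}$. We write $A\diamond\Phi$ for the infinitesimal action of a matrix $A$ on $\Phi$. Its kernel is $\Lambda^2_{21}$, and it maps $\Lambda^2_7$ to self-dual forms.

The torsion is defined by $\del_m\Phi=T_m\diamond\Phi$ with $T_m=(T_{m;ab})\in\Lambda^2_7$. It vanishes if and only if $d\Phi=0$, or equivalently $d^*\Phi=0$. Karigiannis \cite{Ka} showed that
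\begin{equation}\label{eq:ric}
R_{ij}=4\del_iT_{a;ja}-4\del_aT_{i;ja}-8T_{i;jb}T_{a;ba}+8T_{a;jb}T_{i;ba}.
\end{equation}
Integrating by parts, for any Lipschitz $2$-tensor $B$ on a compact manifold we get
\begin{equation}\label{eq:ricweak}
\Big|\int\langle\Ric,B\rangle\Big|\le C\int\big(|T||\del B|+|T|^2|B|\big).
\end{equation}

\subsection{Limits of Dirichlet forms and RCD spaces}

The following compactness theorem goes back to Kasue and to Kuwae--Shioya. We use the version proved by Carron--Mondello--Tewodrose \cite[\S1 and Appendix]{CMT}.

\begin{theorem}\label{thm:cmt}
Let $(M_k,g_k,o_k)$ be pointed $\Lambda$-regular manifolds of volume at least $1$. A subsequence converges in the pointed measured Gromov--Hausdorff sense, inside a proper metric space $Z$, to some $(X,d_\infty,\mu,o)$. There is a regular strongly local Dirichlet form $\cE$ on $L^2(\mu)$, with generator $\Delta$, such that:
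\begin{enumerate}[(a)]
\item If $h_k\to h$ in $L^2$, then $\cE(h)\le\liminf\int|\del h_k|^2$, and $(1-\tau\Delta)^{-1}h_k\to(1-\tau\Delta)^{-1}h$ in $L^2$ for each $\tau>0$. The heat kernels converge locally uniformly.
\item The intrinsic distance $d$ of $\cE$ satisfies $C(\Lambda)^{-1}d\le d_\infty\le d$, and $(X,d,\mu,\cE)$ satisfies local doubling and Poincar\'e inequalities.
\end{enumerate}
\end{theorem}

\noindent
We write $\Gamma(f)$ for the energy measure of $f$, or for its density with respect to $\mu$. Thus $d(x,y)$ is the supremum of $f(x)-f(y)$ over continuous $f$ with $\Gamma(f)\le1$. Balls in $X$ are taken with respect to $d$. They satisfy $cr^8\le\mu(B_r)\le Cr^8$ for $r\le1$. We need the following facts about RCD spaces.

\begin{enumerate}[(R1)]
\item Let $X$ be as in Theorem~\ref{thm:cmt}, with absolutely continuous energy measures. Suppose that
\begin{equation}\label{eq:BE}
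\tfrac12\int\Gamma(v)\Delta\phi\,d\mu-\int\phi\,\Gamma(v,\Delta v)\,d\mu\ge\tfrac18\int\phi(\Delta v)^2d\mu
\end{equation}
whenever $v,\phi\in D(\Delta)$, $\Delta v\in D(\cE)$, $\phi\ge0$, and $\phi,\Delta\phi$ are bounded. Then $(X,d,\mu)$ is $\mathrm{RCD}(0,8)$ and $\cE$ is its canonical Dirichlet form \cite{AGS,EKS}; see also \cite[\S1]{CMT}. The continuity of functions with $\Gamma(f)\le1$, which is required in \cite{AGS}, follows from the Poincar\'e inequality.

\item If $(X,d,\mu)$ is $\mathrm{RCD}(0,8)$ and $\mu\ll\cH^8$, then $\mu=m\cH^8$ for a constant $m$ \cite{BGHZ}.
\end{enumerate}
The remaining facts concern $\mathrm{RCD}(0,8)$ spaces with the measure $\cH^8$.
\begin{enumerate}[(R1)]
\setcounter{enumi}{2}
\item The pointed spaces with $\cH^8(B_1(o))\ge c$ form a compact class \cite{DG}, and heat kernels converge along convergent sequences \cite{AHT}. Tangent cones are metric cones. Almost every point is \emph{regular}, meaning that one tangent cone, and then every one, is $\R^8$. The points at which no tangent cone splits off $\R^{j+1}$ form a set of Hausdorff dimension at most $j$ \cite{DG}. In a tangent cone $\R^j\times C(N)$ with $j\le6$, the space $N$ is compact and connected. For $j=6$ it is an interval or a circle of length at most $2\pi$ \cite{Ke,KL}.

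\item The heat kernel $\mathsf h$ satisfies $\partial_t\log\mathsf h\ge-4/t$ \cite{Ji}. For each ball $B_s(y)$ there is a cut-off function $\phi$ supported in it, equal to $1$ on $B_{s/2}(y)$, with $\Gamma(\phi)+|\Delta\phi|\le Cs^{-2}$ \cite{MN}.

\item Let $x$ be regular and $\epsilon>0$. There are arbitrarily small $r_0$ and maps $u\colon X\to\R^8$, with components in $\Lip_c(X)\cap D(\Delta)$ and harmonic on $B_{5r_0}(x)$, with the following property. For every $y\in B_{r_0}(x)$ and $s\le4r_0$ there is $A\in\mathrm{GL}(8,\R)$ such that $v=Au$ is $C$-Lipschitz on $B_s(y)$ and
\[
\fint_{B_s(y)}|\Gamma(v^a,v^b)-\delta_{ab}|\le\epsilon,\qquad
\big||v(z)-v(z')|-d(z,z')\big|\le\epsilon s\quad\text{for }z,z'\in B_s(y).
\]
In particular, $u$ is injective on $B_{r_0}(x)$ if $\epsilon<1/2$. This is the transformation theorem of Cheeger--Naber and Cheeger--Jiang--Naber \cite{CJN}, in the form proved by Bru\`e--Naber--Semola \cite[\S3]{BNS}; see also \cite{HP}. We have multiplied their map by a cut-off function from (R4).
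\end{enumerate}

\section{An approximate Bochner inequality}\label{sec:bochner}

In this section $(M,\Phi,o)$ is a pointed $\Lambda$-regular manifold with a Spin(7)-structure. Let $\rho$ be the distance from $o$ and put
\begin{equation}\label{eq:eps}
d\nu=e^{-\rho}\vol,\qquad \eps=\Big(\int|T|^pd\nu\Big)^{1/p},\qquad q=\frac{2p}{p+2},\qquad q'=\frac{q}{q-1}=\frac{2p}{p-2}.
\end{equation}
Then $1<q<2$ and $\nu(M)\le C$. We write $\|\cdot\|$ for the norm of $L^2(\nu)$. The weight will allow us to apply the results to blow-ups. We first recall the Lipschitz truncation of Acerbi--Fusco \cite{AF}.

\begin{lemma}\label{lem:trunc}
If $h$ is Lipschitz and $|h|\le L$, there is $\tilde h$ with $|\tilde h|\le L$, $|\del\tilde h|\le CL$ and
\[
\nu\{\tilde h\ne h\}\le CL^{-1}\int_{\{|\del h|>L\}}|\del h|\,d\nu.
\]
\end{lemma}

\begin{proof}
Consider the maximal function of $|\del h|\mathbf 1_{\{|\del h|>L\}}$ over balls of radius at most $1$, and let $G$ be the set where it is at most $L$. The weight varies by a bounded factor on balls of bounded radius, so the Vitali covering lemma gives the stated bound for $\nu(M\setminus G)$. Summing the Poincar\'e inequality over dyadic balls gives $|h(x)-h(y)|\le CL\,d(x,y)$ for $x,y\in G$ with $d(x,y)\le c$. For larger distances this follows from $|h|\le L$. Extend $h|_G$ with the same Lipschitz constant and truncate at $\pm L$.
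\end{proof}

The next proposition is the main estimate of the paper.

\begin{proposition}\label{prop:key}
There are $\tau=\tau(p)\in(0,1]$ and $\eps_0=\eps_0(p,\Lambda)>0$ with the following property. Suppose that $\eps\le\eps_0$. Let $f$ be smooth with $|f|,|\del f|\le1$, and let $v=(1-\tau\Delta)^{-1}f$. Then there are a Lipschitz function $\tilde v$ and a Lipschitz vector field $Y$ such that
\begin{gather}
\sup\big(|\tilde v|+|\del\tilde v|+|Y|\big)+\|\del Y\|\le C,\label{eq:keya}\\
\|\tilde v-v\|+\|\del\tilde v-\del v\|+\|Y-\del v\|\le C\eps.\label{eq:keyb}
\end{gather}
Moreover, for every Lipschitz $\phi\ge0$ with $\phi+|\del\phi|\le e^{-\rho}$,
\begin{equation}\label{eq:keyc}
\int\phi\max\Big\{\tfrac18(\Delta v)^2,(q-1)|\del Y|^2\Big\}
\le-\int\Big(\tfrac12\langle\del\phi,\del|Y|^2\rangle+\phi\langle\del v,\del\Delta v\rangle\Big)+C\eps.
\end{equation}
\end{proposition}

\begin{proof}
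\emph{Step 1: a nonlinear resolvent.} Fix a smooth function $\psi$ on $[0,\infty)$ which equals $w$ for $w\le4$, is a multiple of $w^{q-1}$ for $w\ge5$, and satisfies $q-1\le w\psi'/\psi\le1$. Let $u$ minimize
\[
\int_M\Big(\tau\int_0^{|\del u|}\psi(w)\,dw+\tfrac12(u-f)^2\Big)
\]
over $W^{1,q}\cap L^2$. Truncation shows that $|u|\le1$. The integrand is smooth in $\del u$, and the eigenvalues of its Hessian in $\del u$ are comparable to $(1+|\del u|)^{q-2}$. Hence $u$ is smooth \cite{LU}. Put $w=|\del u|$, $s=\psi(w)$ and $\sigma=(s/w)\del u$. Then
\begin{equation}\label{eq:EL}
u-\tau\Div\sigma=f.
\end{equation}
We have $|\sigma|=s\le w$ everywhere, and $\sigma=\del u$ outside $\Omega=\{w>4\}$. On $\Omega$ we have $s>4$ and $s^{q'}\le Csw$.

\medskip\noindent
\emph{Step 2: pointwise inequalities.} We argue as in the second order theory of quasilinear equations; compare \cite{CM}. As a matrix, $\del\sigma=\mathsf A\,\del^2u$, where $\mathsf A$ is symmetric, with eigenvalue $\psi'(w)$ along $\del u$ and $s/w$ on its orthogonal complement. The first eigenvalue lies between $q-1$ times the second and the second. The function $Q=\del_i\sigma_j\del_j\sigma_i$ equals $|\mathsf A^{1/2}\del^2u\,\mathsf A^{1/2}|^2$, and the trace of this symmetric matrix is $\Div\sigma$. Therefore
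\begin{equation}\label{eq:Q}
Q\ge(q-1)|\del\sigma|^2,\qquad Q\ge\tfrac18(\Div\sigma)^2.
\end{equation}
Where $w>0$ we have $\del_\sigma\sigma=s\mathsf A\del w$ and $\del s=\psi'\del w$. Together with \eqref{eq:EL} this gives
\begin{equation}\label{eq:signs}
\langle\del_\sigma\sigma,\del s\rangle\ge s|\del s|^2,\qquad
\tau\langle\sigma,\del\Div\sigma\rangle=sw-\langle\sigma,\del f\rangle\ge s(w-1).
\end{equation}
The Ricci identity gives $\Div(\del_\sigma\sigma)=Q+\langle\sigma,\del\Div\sigma\rangle+\Ric(\sigma,\sigma)$. Thus, for every Lipschitz function $\chi$,
\begin{equation}\label{eq:boch}
\int\chi\big(Q+\langle\sigma,\del\Div\sigma\rangle\big)+\int\langle\del\chi,\del_\sigma\sigma\rangle=-\int\chi\Ric(\sigma,\sigma).
\end{equation}

\noindent
\emph{Step 3: the set $\Omega$ is small.} Take $\chi=\zeta(s)^2e^{-\rho}$, where either $\zeta=1$ or $\zeta(s)=(1-2/s)_+$. In both cases $0\le\zeta\le1$ and $0\le s\zeta'\le1$. By \eqref{eq:ricweak} and \eqref{eq:Q}--\eqref{eq:boch},
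\begin{multline*}
\int\Big((q-1)\zeta^2|\del\sigma|^2+2\zeta\zeta's|\del s|^2+\tau^{-1}\zeta^2s(w-1)\Big)d\nu\\
\le\int\zeta^2s|\del\sigma|\,d\nu+C\int\Big(|T|\big(\zeta^2s^2+\zeta^2s|\del\sigma|+\zeta\zeta's^2|\del s|\big)+|T|^2s^2\Big)d\nu.
\end{multline*}
Young's inequality gives $C|T|\zeta\zeta's^2|\del s|\le\zeta\zeta's|\del s|^2+C|T|^2s^2$, because $s\zeta'\le1$. Treating the other terms in the same way, we obtain
\begin{equation}\label{eq:absorb}
\int\zeta^2\Big(\tfrac{q-1}2|\del\sigma|^2+\tau^{-1}s(w-1)\Big)d\nu\le C_1\int\big(\zeta^2s^2+|T|^2s^2\big)d\nu,
\end{equation}
where $C_1\ge1$ depends only on $p$. We now fix $\tau=1/(4C_1)$.

Let $I=\int_\Omega sw\,d\nu$. Since $2/p+2/q'=1$, H\"older's inequality gives
\[
\int|T|^2s^2d\nu\le\eps^2\Big(\int s^{q'}d\nu\Big)^{2/q'}\le C\eps^2(1+I).
\]
Choose $\zeta=(1-2/s)_+$. On its support $s(w-1)\ge sw/2\ge s^2/2$, so the term $C_1\zeta^2s^2$ in \eqref{eq:absorb} can be absorbed. As $\zeta\ge1/2$ on $\Omega$, we get $I\le C\eps^2(1+I)$. For small $\eps_0$ this proves the first two of the estimates
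\begin{equation}\label{eq:I}
I\le C\eps^2,\qquad\int|T|^2s^2d\nu\le C\eps^2,\qquad\|\sigma\|+\|\del\sigma\|\le C.
\end{equation}
The third follows from $s^2\le sw$ and from \eqref{eq:absorb} with $\zeta=1$, since $s(w-1)\ge-1$.

\medskip\noindent
\emph{Step 4: comparison with $v$.} Let $\tilde v$ be the Lipschitz truncation of $u$ with $L=4$. Outside $\Omega\cup\{\tilde v\ne u\}$, a set of $\nu$-measure at most $CI$, we have $\del\tilde v=\sigma$ almost everywhere. Hence $\|\tilde v-u\|+\|\del\tilde v-\sigma\|\le C\eps$. Put $z=\tilde v-v$, and test the equation $u-v=\tau\Div(\sigma-\del v)$ with $ze^{-\rho}$. This gives
\[
\|z\|^2+\tau\|\del z\|^2-\tau\|z\|\|\del z\|\le C\eps\big(\|z\|+\|\del z\|\big),
\]
so $\|z\|+\|\del z\|\le C\eps$. Let $Y=\min(1,4/s)\sigma$. Then $|\del Y|\le|\del\sigma|$ and $\|Y-\sigma\|^2\le I$, which proves \eqref{eq:keya} and \eqref{eq:keyb}.

Finally take $\chi=\phi$ in \eqref{eq:boch}. The right-hand side is $O(\eps)$ by \eqref{eq:ricweak} and \eqref{eq:I}. Outside $\Omega$ we have $\del_\sigma\sigma=\frac12\del|Y|^2$ almost everywhere. On $\Omega$ we have $\del|Y|^2=0$, and $\int_\Omega s|\del\sigma|\,d\nu\le C\eps$. By \eqref{eq:signs},
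\[
\langle\sigma,\del\Div\sigma\rangle\ge\tau^{-1}\langle\sigma,\sigma-\del f\rangle,
\]
and the right-hand side is within $C\eps$ of $\tau^{-1}\langle\del v,\del v-\del f\rangle=\langle\del v,\del\Delta v\rangle$ in $L^1(\nu)$. The bounded functions $\Div\sigma$ and $\Delta v$ differ by $(u-v)/\tau$, whose norm is at most $C\eps$. Now \eqref{eq:keyc} follows from \eqref{eq:Q}.
\end{proof}

\section{The limit space}\label{sec:limit}

\begin{definition}
A sequence $(M_k,\Phi_k,o_k)$ is \emph{almost torsion-free} if the metrics are $\Lambda$-regular, the volumes are at least $1$, and the numbers $\eps$ in \eqref{eq:eps} tend to zero. A \emph{limit space} is a limit of such a sequence in the sense of Theorem~\ref{thm:cmt}.
\end{definition}

\subsection{Approximation of functions}

Fix a limit space $X$. For functions $h_k$ on $M_k$, we write $h_k\to h$ for convergence in $L^2_{\rm loc}$. This means that, for each ball of $Z$ and each $\delta>0$, some continuous function on $Z$ is $\delta$-close in $L^2$ on that ball to $h$ and to all but finitely many $h_k$. For uniformly bounded sequences, this convergence is preserved by continuous pointwise operations. We call $(h_k)$ \emph{tame} if it is uniformly bounded and $\del h_k$ is bounded in $L^2$ on each ball. A tame sequence converges \emph{strongly} if, in addition, $|\del h_k|^2\vol_k\rightharpoonup\Gamma(h)$ as Radon measures.

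\begin{lemma}\label{lem:tame}
A tame sequence has a convergent subsequence. If $h_k\to h$ is tame, then $h\in D_{\rm loc}(\cE)$ and every weak limit of $|\del h_k|^2\vol_k$ is at least $\Gamma(h)$. If also $f_k\to f$ strongly, then $\langle\del f_k,\del h_k\rangle\vol_k\rightharpoonup\Gamma(f,h)$.
\end{lemma}

\begin{proof}
Let $\eta\in\Lip_c(Z)$. The first claim follows from Lemma~\ref{lem:trunc}, applied to $\eta h_k$ with large $L$, and the Arzel\`a--Ascoli theorem. Theorem~\ref{thm:cmt}(a) gives $\eta h\in D(\cE)$. The energies of $\eta\cos(nh_k)$ and $\eta\sin(nh_k)$ add up to $n^2\int\eta^2|\del h_k|^2+\int|\del\eta|^2$, and the same identity holds on $X$. Applying Theorem~\ref{thm:cmt}(a) and letting $n\to\infty$ gives
\[
\int\eta^2d\Gamma(h)\le\liminf\int\eta^2|\del h_k|^2.
\]
For the last claim, apply this to $f_k+th_k$ and let $t\to0$ from both sides.
\end{proof}

In particular, sums of strongly convergent sequences converge strongly. Also, by extending $f\in\Lip_c(X)$ to $Z$ we see that $f\in D(\cE)$ and that $\Gamma(f)$ is bounded. Let
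\[
\cT=(1-\tau\Delta)^{-1}\Lip_c(X).
\]
This space is dense in $D(\Delta)$ for the graph norm, and hence in $D(\cE)$.

Let $v=(1-\tau\Delta)^{-1}f\in\cT$. Choose smooth, uniformly Lipschitz $f_k\to f$ with uniformly bounded supports, and put $v_k=(1-\tau\Delta)^{-1}f_k$. The sequences $v_k\to v$ and $\Delta v_k=(v_k-f_k)/\tau\to\Delta v$ are tame. Since
\[
\tau\int|\del v_k|^2=\int(f_k-v_k)v_k\longrightarrow\tau\cE(v),
\]
Lemma~\ref{lem:tame} shows that $v_k\to v$ strongly. Apply Proposition~\ref{prop:key} to a fixed multiple of $f_k$ and scale back, to get $\tilde v_k$ and $Y_k$. The functions $\tilde v_k$ are uniformly Lipschitz and converge strongly to $v$, so $v$ is Lipschitz. The sequence $|Y_k|^2$ is tame and has weak limit $\Gamma(v)$. Thus
\begin{equation}\label{eq:Gv}
\Gamma(v)\in L^\infty\cap D_{\rm loc}(\cE),\qquad|Y_k|^2\to\Gamma(v),\qquad|\del\tilde v_k|^2\to\Gamma(v).
\end{equation}
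By the density of $\cT$, all energy measures are absolutely continuous and $\Lip_c(X)$ is dense in $D(\cE)$.

\begin{lemma}\label{lem:approx}
Every $f\in\Lip_c(X)$ has a \emph{Lipschitz approximation}: a sequence $f_k$ of uniformly Lipschitz functions, with uniformly bounded supports, which converges to $f$ uniformly and strongly. If $f\ge0$, we may take $f_k\ge0$.
\end{lemma}

\begin{proof}
Approximate $f$ in $D(\cE)$ by elements of $\cT$. By \eqref{eq:Gv} and a diagonal argument, there are Lipschitz functions $h_k\to f$ with $|\del h_k|\to\Gamma(f)^{1/2}$. In particular $|\del h_k|^2$ is locally equi-integrable. Both convergences therefore persist if we truncate $h_k$ at $\pm(\sup|f|+1)$ and multiply by a cut-off function equal to $1$ near the support of $f$. Since $\Gamma(f)$ is bounded, $\int_{\{|\del h_k|>L\}}|\del h_k|^2\to0$ for some $L$. Lemma~\ref{lem:trunc} now makes $h_k$ uniformly Lipschitz by changing it on sets whose $\nu$-measure tends to zero. Multiply by the cut-off function again, and take absolute values if $f\ge0$.
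\end{proof}

\subsection{The RCD condition and the limit $4$-form}

\begin{proposition}\label{prop:rcd}
Every limit space $(X,d,\mu)$ is $\mathrm{RCD}(0,8)$, and $\mu=m\cH^8$ for a constant $0<m\le C$.
\end{proposition}

\begin{proof}
Let $v\in\cT$ and $0\le\phi\in\Lip_c(X)$, and use a Lipschitz approximation $\phi_k\ge0$ in \eqref{eq:keyc}. Its normalization affects only the constant in front of $\eps$. By Lemma~\ref{lem:tame} and \eqref{eq:Gv}, the right-hand side converges to
\[
\Gamma_2(v;\phi):=-\tfrac12\cE(\Gamma(v),\phi)-\int\phi\,\Gamma(v,\Delta v)\,d\mu.
\]
Hence
\begin{equation}\label{eq:G2}
\tfrac18\int\phi(\Delta v)^2d\mu\le\Gamma_2(v;\phi),\qquad
(q-1)\limsup\int\phi_k|\del Y_k|^2\le\Gamma_2(v;\phi).
\end{equation}
The functions $\Gamma(v)$, $\Gamma(v,\Delta v)$ and $(\Delta v)^2$ lie in $L^1\cap L^\infty$. By density, the first inequality holds for $\phi=\eta^2\Gamma(v)$ with $\eta\in\Lip_c(X)$. Let $\eta$ increase to $1$ with $\Gamma(\eta)\le1$. Young's inequality then shows that $\Gamma(v)\in D(\cE)$. So the first inequality extends to all $0\le\phi\in D(\cE)$, which gives \eqref{eq:BE} for $v\in\cT$.

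For a general $v$ as in (R1), approximate $v-\tau\Delta v$ in $D(\cE)$ by elements of $\Lip_c(X)$. The corresponding elements of $\cT$, and their Laplacians, converge to $v$ and $\Delta v$ in $D(\cE)$. So \eqref{eq:BE} holds for $v$. Finally, the upper volume bound gives $\mu\le C\cH^8$, and we apply (R1) and (R2).
\end{proof}

\begin{lemma}\label{lem:form}
After passing to a subsequence, the following holds for all $f^a\in\Lip_c(X)$ and all Lipschitz approximations $f^a_k$. We have $\langle\del f^1_k,\del f^2_k\rangle\to\Gamma(f^1,f^2)$, and $\Phi_k(\del f^1_k,\dots,\del f^4_k)$ converges to a function $\Phi[f^1,\dots,f^4]$ which depends only on the $f^a$. This expression is local and satisfies the chain rule in each argument, and
\begin{equation}\label{eq:closed}
\int\Phi[f^1,f^2,f^3,f^4]\,d\mu=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ bound all $|\del f^a_k|$. Choose $v^a\in\cT$ close to $f^a$ in $D(\cE)$, and project the associated fields $Y^a_k$ radially onto the ball of radius $L$. On each ball of $Z$, the $\del Y^a_k$ are bounded in $L^2$ and $\limsup\int|Y^a_k-\del f^a_k|^2\le\cE(v^a-f^a)$. Since $|\del\Phi_k|\le C|T_k|$, the sequences $\Phi_k(Y^1_k,\dots,Y^4_k)$ and $\langle Y^1_k,Y^2_k\rangle$ are tame. It follows that both sequences in the statement are precompact. Lemma~\ref{lem:tame} identifies the limit of the inner products.

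Pass to a subsequence for which the second sequence converges whenever the $f^a$ lie in a fixed countable subset of $\Lip_c(X)$ which is dense in $D(\cE)$. Lipschitz approximations of two functions $f,f'$ satisfy
\[
|\del f_k-\del f'_k|^2\vol_k\rightharpoonup\Gamma(f-f').
\]
Thus replacing each $f^a$ by a nearby element of the countable set changes the sequence by an amount which is small in measure, uniformly for large $k$. So all subsequential limits agree. The same formula gives locality and independence of the approximation. The chain rule passes to the limit, because a smooth function of Lipschitz approximations, vanishing at the origin, is again a Lipschitz approximation. Finally, self-duality and Stokes' theorem give
\[
\int\Phi_k(\del f^1_k,\dots,\del f^4_k)=-\int f^1_k\,d\Phi_k\wedge df^2_k\wedge df^3_k\wedge df^4_k\longrightarrow0.\qedhere
\]
\end{proof}

\section{Smoothness near regular points}\label{sec:reg}

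\begin{proposition}\label{prop:smooth}
The regular set of a limit space is open and is locally isometric to a smooth Riemannian manifold. Its metric is induced by a smooth torsion-free Spin(7)-structure $\Phi$, and $\Phi[f^1,\dots,f^4]=\Phi(\del f^1,\dots,\del f^4)$ for smooth $f^a$. The constant $m$ is an integer.
\end{proposition}

The proof occupies this section. Fix a regular point $x$ and a map $u$ as in (R5), with $\epsilon$ to be chosen. Put
\[
G^{ab}=\Gamma(u^a,u^b),\qquad\Psi^{abcd}=\Phi[u^a,u^b,u^c,u^d].
\]
Regard $\Phi_0$ as an element $\Psi_0$ of $\Lambda^4\R^8$. Closed pointwise conditions pass to the limit in Lemma~\ref{lem:form}. So at almost every point there is a matrix $\xi$, possibly singular, with $G=\xi\xi^t$ and $\Psi=\xi\cdot\Psi_0$. The function $J=\det\xi$ is determined by $\Psi\wedge\Psi$. It is the limit of the Jacobians of a Lipschitz approximation $u_k$ of $u$.

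Let $\cO=\mathrm{GL}(8,\R)\cdot\Psi_0$, and let $\sD$ be the distance of an invariant Riemannian metric on $\cO$. We set $\sD=\infty$ between the two components of $\cO$, and also if one argument is not in $\cO$. On $\cO$, the quantities $G$ and $J$ are smooth functions of $\Psi$, and so is
\[
\cF(\Psi)=\big(G^{ab}/J,\ \Psi^{abcd}/J\big).
\]
If $\sD(\Psi,\Psi_0)=t<\infty$, then lifting a path to $\mathrm{GL}(8,\R)$ gives $J>0$ and $|\xi|+|\xi^{-1}|\le Ce^{Ct}$. The map $\mathsf a\mapsto e^{\mathsf a}\cdot\Psi_0$, for $\mathsf a=h+\beta\in S^2\oplus\Lambda^2_7$, is a chart near $\Psi_0$. In this chart the derivative of $\cF$ at $\Psi_0$ is
\[
\cF'(\mathsf a)=\big(2h-(\tr h)I,\ \mathsf a\diamond\Phi_0-(\tr h)\Phi_0\big).
\]

\begin{lemma}\label{lem:symbol}
The constant coefficient operator $\cP\mathsf a=\Div\cF'(\mathsf a)$ on $\R^8$ has injective symbol.
\end{lemma}

\begin{proof}
Let $\mathsf a=h+\beta$ lie in the kernel of the symbol at a unit vector $e$. Let $\varphi=e\lrcorner\Phi_0$ be the $\mathrm G_2$-form on $e^\perp$, let $h'$ be the restriction of $h$ to $e^\perp$, and put $t=\tr h'$. The first component of the symbol gives $he=te$ and $\tr h=2t$. The second then reads
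\[
\big(h'-\tfrac t3I\big)\diamond\varphi+e\lrcorner(\beta\diamond\Phi_0)=0.
\]
Symmetric tensors on $e^\perp$ act injectively on $\varphi$, with image $\Lambda^3_1\oplus\Lambda^3_{27}$. The second term lies in $\Lambda^3_7$, since $\Lambda^2_7$ is irreducible under $\mathrm G_2$. So both terms vanish. The first gives $t=7t/3$, and hence $h=0$. A self-dual form annihilated by $e\lrcorner$ is zero, so $\beta=0$.
\end{proof}

\subsection{Small oscillation}

Fix a small $\kappa>0$, depending only on $\Lambda$, as required in Lemma~\ref{lem:JN} below. We say that a ball $B$ has \emph{oscillation at most $\omega$} if there is $P_B\in\cO$ with
\[
\mu\big(B\cap\{\sD(\Psi,P_B)>\omega\}\big)\le\kappa\mu(B).
\]
We write $\operatorname{Osc}(y,r)\le\omega$ if this holds for every ball $B_s(z)$ with $d(y,z)+s\le r$. These conditions are unchanged if $u$ is composed with an invertible affine map.

\begin{lemma}\label{lem:osc}
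For every $\omega>0$ we have $\operatorname{Osc}(x,cr_0)\le\omega$ if $\epsilon$ is small enough.
\end{lemma}

\begin{proof}
Take $B_s(y)$ and $v=Au$ as in (R5), and $\phi$ as in (R4). For $v'\in\cT$ we have
\[
\Gamma_2(v';\phi)=\int\Big(\tfrac12\Gamma(v')\Delta\phi+\phi(\Delta v')^2+\Delta v'\,\Gamma(v',\phi)\Big)d\mu.
\]
This expression is continuous in the graph norm of $\Delta$. As $v'\to v^a$, it tends to $\frac12\int(\Gamma(v^a)-1)\Delta\phi\,d\mu\le C\epsilon s^6$. By \eqref{eq:G2} and a diagonal argument, there are vector fields $Y^a_k$ with
\[
|Y^a_k-\del(Au_k)^a|\to0,\qquad\limsup\int\phi_k|\del Y^a_k|^2\le C\epsilon s^6.
\]
Since $\Gamma(v^a)\le C$ on $B_s(y)$, a radial projection lets us assume that $|Y^a_k|\le C$, with the first property retained near the support of $\phi$. Apply the Poincar\'e inequality of $M_k$ to $\Phi_k(Y^a_k,Y^b_k,Y^c_k,Y^d_k)$ on balls of radius $cs$ whose centres converge to $y$. For small $c$, the enlarged balls lie in $\{\phi_k\ge1/2\}$. In the limit we obtain a constant $\bar\Psi$ with
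\[
\fint_{B_{cs}(y)}|A\cdot\Psi-\bar\Psi|\,d\mu\le C\sqrt\epsilon.
\]
Thus, on all but a fraction $C\epsilon^{1/4}$ of this ball, both $|A\cdot\Psi-\bar\Psi|$ and $|AGA^t-I|$ are at most $\epsilon^{1/4}$. The second condition confines $A\cdot\Psi$ to a fixed compact subset of $\cO$. The first then confines it to a set whose $\sD$-diameter tends to zero with $\epsilon$.
\end{proof}

The next lemma is the John--Str\"omberg inequality \cite{St}. We include a proof for maps with values in a metric space.

\begin{lemma}\label{lem:JN}
If $\operatorname{Osc}(y,2r)\le\omega$ and $B=B_r(y)$, then $\mu(B\cap\{\sD(\Psi,P_B)>4j\omega\})\le2^{-j}\mu(B)$ for all integers $j\ge0$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Let $W=2B\cap\{\sD(\Psi,P_{2B})>\omega\}$. At each density point $z\in B$ of $W$, let $s_z$ be the largest radius $5^{-i}r$, $i\ge0$, for which $W$ fills more than half of the ball about $z$. For small $\kappa$ we have $s_z\le r/25$. The Vitali lemma gives balls $B_l=B_{5s_{z_l}}(z_l)$ which cover almost all of $W\cap B$ and satisfy
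\[
\sum\mu(B_l)\le C\mu(W)\le\tfrac12\mu(B).
\]
The set $W$ fills at most half of $B_l$ and at most half of $B$. So $P_{B_l}$ and $P_B$ are both within $2\omega$ of $P_{2B}$. Hence, up to a null set, $B\cap\{\sD(\Psi,P_B)>4(j+1)\omega\}$ is covered by the sets $B_l\cap\{\sD(\Psi,P_{B_l})>4j\omega\}$. The inductive hypothesis applies to each $B_l$.
\end{proof}

\subsection{Decay of the oscillation}

\begin{lemma}\label{lem:decay}
There are $\lambda,\omega_0\in(0,1)$, depending only on $p$ and $\Lambda$, such that the following holds for small $\epsilon$. If $d(x,y)+2r\le r_0$ and $\operatorname{Osc}(y,2r)\le\omega\le\omega_0$, then $B_{\lambda r}(y)$ has oscillation at most $\omega/2$.
\end{lemma}

\begin{proof}
Let $B=B_r(y)$. Compose $u$ with an affine map so that $u(y)=0$ and $P_B=\Psi_0$, and abbreviate $\sD=\sD(\Psi,\Psi_0)$. By Lemma~\ref{lem:JN}, $\sD<\infty$ and $J>0$ almost everywhere on $B$. Moreover, for any fixed $C'$ and small $\omega_0$,
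\begin{equation}\label{eq:moments}
\fint_B\sD^le^{C'\sD}d\mu\le C\omega^l\qquad(0\le l\le4).
\end{equation}
Let $A$ be the matrix given by (R5) for $B$. At some point of $B$ both $G$ and $AGA^t$ are close to $I$, so $A$ is almost orthogonal. Consequently $u$ is $C$-Lipschitz on $B$, and $|u(z)|\ge\frac12d(y,z)-r/10$. If $D\subset\R^8$ is the ball of radius $r/4$ about $0$, then $K=B\cap u^{-1}(\overline D)$ is compact.

Choose a small neighbourhood $U$ of $K$ in $Z$. For large $k$, the map $u_k\colon U\cap u_k^{-1}(D)\to D$ is proper, so it has a degree $n_k\in\mathbb Z$. For $\eta\in C_c^\infty(D)$ we have $\int_U\eta(u_k)\det du_k=n_k\int\eta\,dx$. The left-hand side converges, so $n_k$ is eventually a constant $n$, and
\begin{equation}\label{eq:degree}
u_*(J\mu|_B)=n\,dx\quad\text{on }D.
\end{equation}
Here $n\ge1$ since $J>0$. As $u$ is injective, we can regard $\Psi$ as a function defined almost everywhere on $D$. Test the harmonicity of $u$, and \eqref{eq:closed}, with $\eta\circ u$ extended by zero outside $B$. This gives
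\[
\int_B\partial_a\eta(u)\,G^{ab}d\mu=0,\qquad\int_B\partial_a\eta(u)\,\Psi^{abcd}d\mu=0.
\]
By \eqref{eq:degree}, these equations say that
\begin{equation}\label{eq:system}
\Div\cF(\Psi)=0\quad\text{in the sense of distributions on }D.
\end{equation}

Fix a small $c_0$. Define $\mathsf a$ by $\Psi=e^{\mathsf a}\cdot\Psi_0$ where $\sD<c_0$, and put $\mathsf a=0$ elsewhere. Then
\[
\cF(\Psi)=\cF(\Psi_0)+\cF'(\mathsf a)-\mathcal R,\qquad|\mathsf a|\le C\sD,\qquad|\mathcal R|\le C\sD^2e^{C\sD}.
\]
Thus $\cP\mathsf a=\Div\mathcal R$ on $D$. By \eqref{eq:moments} and \eqref{eq:degree}, $\fint_D|\mathsf a|^2\le C\omega^2$ and $\fint_D|\mathcal R|^2\le C\omega^4$, and also $n\le C$. Extend $\mathcal R$ by zero and put $\mathsf a''=(\cP^*\cP)^{-1}\cP^*\Div\mathcal R$. By Lemma~\ref{lem:symbol} this is given by a bounded Fourier multiplier, so $\fint_D|\mathsf a''|^2\le C\omega^4$. The difference $\mathsf a'=\mathsf a-\mathsf a''$ solves the elliptic system $\cP^*\cP\mathsf a'=0$ on $D$. Hence $|\mathsf a'|+r|\del\mathsf a'|\le C\omega$ on $\frac12D$.

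On $B_{\lambda r}(y)$ we have $|u|\le C\lambda r$. Remove from this ball the points where $\sD\ge c_0$ or $|\mathsf a''|>\lambda\omega$. They have measure at most $C(\omega+\lambda^{-2}\omega^2)r^8$. At the remaining points $\sD(\Psi,e^{\mathsf a'(0)}\cdot\Psi_0)\le C\lambda\omega$. Choose $\lambda$ with $C\lambda\le1/2$. Then choose $\omega_0$ so that the removed set has measure at most $\kappa\mu(B_{\lambda r}(y))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Choose $\epsilon$ so that Lemma~\ref{lem:osc} holds with $\omega=\omega_0$. By Lemma~\ref{lem:decay}, the bound $\operatorname{Osc}(y,r)\le\omega$ implies $\operatorname{Osc}(y,\lambda r/3)\le\omega/2$. Iterating, we find $\alpha\in(0,1)$ such that balls $B_s(y)$ near $x$ have oscillation at most $C(s/r_0)^\alpha$. So the points $P_{B_s(y)}$ converge in $\cO$ as $s\to0$. The limit is H\"older continuous in $y$ and equals $\Psi$ at Lebesgue points.

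Thus $G$ is continuous and positive definite near $x$. The matrices $A$ in (R5) and their inverses are then bounded for small balls near $x$, so $u$ is bi-Lipschitz there. Normalize as in Lemma~\ref{lem:decay}, on a small ball $B$ about $x$. The set $u(B)\cap D$ is closed in $D$ and has full measure by \eqref{eq:degree}, so it equals $D$. Hence $u$ is a bi-Lipschitz chart in which $\mathsf a$ is a $C^\alpha$ solution of \eqref{eq:system}.

The difference quotients $\mathsf b=|z|^{-\gamma}(\mathsf a(\cdot+z)-\mathsf a)$ solve $\Div(\mathcal A_z\mathsf b)=0$, where $\mathcal A_z$ is bounded in $C^\alpha$ and is uniformly close to $\cF'$ if $B$ is small. Writing this as
\[
\cP^*\cP\mathsf b=\cP^*\Div\big((\cF'-\mathcal A_z)\mathsf b\big),
\]
the interior Schauder estimate bounds the $C^\alpha$ norm of $\mathsf b$ by its $C^0$ norm. Decrease $\alpha$ to be irrational, and take $\gamma=\alpha,2\alpha,\dots$ and finally $\gamma=1$. We get $\mathsf a\in C^{1,\alpha}$. Differentiating the equation and repeating shows that $\mathsf a$ is smooth.

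Let $g=G^{-1}$, and let $\Phi$ be obtained by lowering the indices of $\Psi$. This is a smooth Spin(7)-structure inducing $g$. Since $\sqrt{\det g}=1/J$, the second component of \eqref{eq:system} is $d^*\Phi=0$. So $\Phi$ is torsion-free. The chain rule gives $\Gamma(f)=|df|_g^2$ for smooth $f$, and mollification extends this to Lipschitz $f$. Therefore $d$ is locally the distance of $g$. Transition maps between the charts are isometries, hence smooth. The forms $\Phi$ agree on overlaps because they all represent $\Phi[\,\cdot\,]$. Finally, \eqref{eq:degree} reads $\mu=n\vol_g$, so $m=n$.
\end{proof}

\section{The compactness theorem}\label{sec:proof}

\subsection{The singular set}

\begin{lemma}\label{lem:cones}
A tangent cone of a limit space is a limit space.
\end{lemma}

\begin{proof}
Let $(X,d/r_j,\mu/r_j^8,x)$ converge to a tangent cone $X'$. The heat kernels converge by (R3), and after passing to a subsequence so do the distances $d_\infty/r_j$. Take $x_k\to x$. For fixed $j$, the sequence $(M_k,r_j^{-4}\Phi_k,x_k)$ is almost torsion-free, since its weight is at most a constant times the original weight. So a diagonal sequence is almost torsion-free and converges to $X'$, together with its measures and heat kernels. The heat kernel determines the Dirichlet form. The intrinsic distance of that form is the distance of the cone $X'$.
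\end{proof}

The next argument excludes cones by means of the holonomy, as in the study of limits of Einstein metrics with special holonomy \cite{CT}.

\begin{proposition}\label{prop:codim}
The set $S$ of non-regular points of a limit space is closed and has Hausdorff dimension at most $4$. If $X$ is bi-Lipschitz homeomorphic to a compact smooth manifold, the dimension is at most $2$.
\end{proposition}

\begin{proof}
The set $S$ is closed by Proposition~\ref{prop:smooth}. For the first bound, by (R3) it suffices to show that a tangent cone $X'$ of any limit space is $\R^8$ if it splits off $\R^5$. By Lemma~\ref{lem:cones}, Proposition~\ref{prop:smooth} applies to $X'$.

Suppose that $X'$ splits off $\R^7$ and is not $\R^8$. Then it is a half-space. Let $f^1,\dots,f^8$ be smooth up to the boundary, with compact support. The Jacobians of their Lipschitz approximations have integral zero on $M_k$. By Lemma~\ref{lem:form} and the identity $\Phi\wedge\Phi=14\vol$, these Jacobians converge to $\pm\det df$, with a constant sign. So $\int df^1\wedge\dots\wedge df^8=0$ for all such functions, which is false on a half-space.

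Suppose that $X'=\R^6\times C(N)$. Then $N$ is not an interval, because no tangent cone of $X'$ is a half-space. So $N$ is a circle of length $\ell\le2\pi$, and the holonomy around it is a rotation through $\ell$ which fixes a $6$-plane pointwise. It preserves $\Phi$. The stabilizer in Spin(7) of three independent vectors is $\mathrm{SU}(2)$, and each of its non-trivial elements fixes only a $4$-plane. So $\ell=2\pi$.

Suppose that $X'=\R^5\times C(N)$. Away from $\R^5\times\{0\}$ all tangent cones split off $\R^6$, so $X'$ is smooth, oriented and Ricci-flat there. Thus $N$ is a closed oriented surface of curvature $1$, and $X'=\R^8$.

Now let $X$ be bi-Lipschitz to a compact manifold. Its iterated tangent cones are bi-Lipschitz to $\R^8$. Their regular sets are simply connected, because a generic translate of a smooth $2$-disc in $\R^8$ misses a given closed set of dimension at most $4$. If such a cone is $\R^4\times C(N)$, then $N$ is a smooth simply connected Einstein $3$-manifold, so it is the unit sphere. If it is $\R^3\times C(N)$, then $N$ is now known to be smooth. Inserting the three parallel vector fields into $\Phi$ gives a non-zero parallel $1$-form on $C(N)\setminus\{0\}$. Its radial component $f$ is not identically zero and satisfies $\del^2f=-fg_N$ on $N$. By Obata's theorem, $N$ is the unit sphere. The second bound follows from (R3).
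\end{proof}

\subsection{Convergence of the volume}

It remains to exclude that several sheets of $M_k$ converge to the same part of $X$. We do this by following the integer $m$ through all scales.

\begin{proposition}\label{prop:mult}
For a sequence as in Theorem~\ref{thm:main} we have $m=1$.
\end{proposition}

\begin{proof}
On any limit space let $\mathsf h$ be the heat kernel with respect to $\mu$, and put $\Theta(t,y)=m(4\pi t)^4\mathsf h(t,y,y)$. Note that $m\mathsf h$ is the heat kernel with respect to $\cH^8$. By (R3) and (R4), $\Theta$ is non-decreasing in $t$ and tends to $1$ as $t\to0$ at regular points. So $\Theta\ge1$ everywhere.

There is $\delta>0$ such that every limit space contains a point $y\in B_1(o)$ with $\Theta(\delta,y)\le5/4$. Indeed, $\cH^8(B_1(o))\ge c$ because $m\le C$. If there were no such $\delta$, then (R3) and monotonicity would produce an $\mathrm{RCD}(0,8)$ space with $\Theta\ge5/4$ on $(0,\infty)\times B_1(o)$. This is impossible at a regular point. Since $d_\infty\le d$, every limit space satisfies
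\begin{equation}\label{eq:gap}
\frac1m\le\min_{d_\infty(o,y)\le1}(4\pi\delta)^4\mathsf h(\delta,y,y)\le\frac5{4m}.
\end{equation}
As $m$ is an integer, this minimum is never $3/4$.

Now consider the given sequence. Its diameters are bounded, so the limit does not depend on the base points. By the maximal inequality we can choose $o_k$ with $\sup_r\fint_{B_r(o_k)}|T_k|^p\to0$. Summing over annuli shows that $(M_k,r_k^{-4}\Phi_k,o_k)$ is almost torsion-free for every choice of $r_k\in(0,1]$. The function
\[
\Xi_k(r)=\min_{y\in\overline B_r(o_k)}(4\pi\delta r^2)^4\mathsf h_k(\delta r^2,y,y)
\]
is continuous on $(0,1]$. It tends to $1$ as $r\to0$, because $M_k$ is smooth and compact. If $\Xi_k(r_k)=3/4$ for infinitely many $k$, a limit of the rescaled sequence would contradict \eqref{eq:gap}. So $\Xi_k(1)>3/4$ for large $k$. By \eqref{eq:gap}, $5/(4m)\ge3/4$, and hence $m=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

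Parts (i) and (ii) follow from Theorem~\ref{thm:cmt} and Propositions~\ref{prop:rcd}, \ref{prop:smooth}, \ref{prop:codim} and \ref{prop:mult}. In case (iv), the distance functions subconverge uniformly on $M\times M$. So $X$ is bi-Lipschitz to $M$, and Proposition~\ref{prop:codim} applies.

For (iii), choose an open set $V\supset K$ with compact closure in $X\setminus S$, and a map $f\in C_c^\infty(X\setminus S,\R^l)$ which embeds a neighbourhood of $\overline V$. Let $\Pi$ be the projection from a tubular neighbourhood of $f(V)$ to $V$. Choose a neighbourhood $U\subset Z$ of $K$ with $\overline U\cap X\subset V$, and put $F_k=\Pi\circ f_k$ for a Lipschitz approximation $f_k$. For large $k$ this is defined on $U\cap M_k$, has bounded derivative, and converges uniformly to the identity. By Lemma~\ref{lem:form} and the chain rule, the push-forward under $dF_k$ of the $4$-vector dual to $\Phi_k$ differs from the $4$-vector dual to $\Phi$ by a term which tends to zero in measure. In adapted frames, $dF_k$ is therefore a bounded matrix $\xi_k$ with $\xi_k\cdot\Psi_0\to\Psi_0$ in measure. A matrix fixing $\Psi_0$ lies in Spin(7). So the distance from $\xi_k$ to Spin(7) tends to zero in measure, which gives (iii).

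Finally let $p<2$. Take a surface $\Sigma$ of genus two with a holomorphic $1$-form having one double zero. The form defines a flat metric with a parallel frame away from the zero. Near the zero the metric is $dr^2+9r^2d\vartheta^2$, and we use $(r,\vartheta)$ as polar coordinates there. Replace $3r$ by $\delta b(r/\delta)$, where $b$ is smooth and positive for $t>0$, with $b(t)=t$ near $0$ and $b(t)=3t$ for $t\ge1$. Take the product with a flat $T^6$. These metrics on $M=\Sigma\times T^6$ are smooth and uniformly equivalent as $\delta\to0$.

Along the circle $r=\delta$, the parallel frame makes two full turns relative to a frame which extends over the disc. This loop is contractible in $\mathrm{SO}(8)$. So the parallel $8$-frame extends over the disc, by rescaling one fixed extension. The resulting Spin(7)-structures have $T=0$ for $r\ge\delta$ and $|T|\le C/\delta$ for $r\le\delta$. Thus $\int|T|^p\le C\delta^{2-p}\to0$. If (i) held for their unit volume rescalings, then $M$ would be bi-Lipschitz to an $\mathrm{RCD}(0,8)$ space. Its universal cover would be $\mathrm{RCD}(0,8)$ as well \cite{MW}, and would have polynomial volume growth. But $\pi_1(\Sigma)$ has exponential growth. \qed

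\begin{remark}\label{rem:short}
Let $p<7$, and take a flat torus with a tube of radius $\delta$ about a closed geodesic. Change the structure conformally inside the tube so that lengths along its core are halved. This can be done with uniformly equivalent metrics and $\int|T|^p\le C\delta^{7-p}$. The metrics converge in measure to the flat one, so $d$ is flat, whereas $d_\infty$ retains the shortcut. Thus $d\ne d_\infty$ in general, even if $S$ is empty.
\end{remark}

\section{Limits of the gradient flow}\label{sec:flow}

Let $\partial_t\Phi=(h+\beta)\diamond\Phi$ with $h$ symmetric and $\beta\in\Lambda^2_7$, so that $\partial_tg=2h$. The first variation formula of \cite[\S3]{Dw} is $\frac d{dt}E=\int\langle H,h\rangle-\int\langle\Div T,\beta\rangle$, where $(\Div T)_{ab}=\del_mT_{m;ab}$ and
\begin{equation}\label{eq:H}
H_{ij}=-\del_bT_{i;jb}-\del_bT_{j;ib}-T_{i;ab}T_{j;ab}+\tfrac12|T|^2g_{ij}.
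\end{equation}
The gradient flow is
\begin{equation}\label{GF}\tag{GF}
\partial_t\Phi=(-2H+2\Div T)\diamond\Phi.
\end{equation}
By \eqref{eq:ric}, this is the flow of \cite{Dw}, with its quadratic term symmetrized as in the first variation formula and in \cite{Du2}. We write $|\operatorname{grad}E|^2=|H|^2+|\Div T|^2$.

\subsection{An $L^4$ estimate for the torsion}

\begin{proposition}\label{prop:L4}
There is an absolute constant $C$ such that every Spin(7)-structure on a compact manifold satisfies
\[
\int|T|^4\le C\int\big(|\operatorname{grad}E|^2+R_-^2\big).
\]
\end{proposition}

\begin{proof}
Put $\theta_j=T_{i;ji}$; this is the vector field $T_8$ of \cite{Dw}. The orthogonal decomposition of the torsion in \cite[\S2]{Dw} is
\[
T_{m;ab}=-\tfrac17\iota_{m;ab}+W_{m;ab},\qquad\iota_{m;ab}=g_{ma}\theta_b-g_{mb}\theta_a+\theta_p\Phi_{pmab},
\]
where $W$ is the $48$-dimensional component. One has $\iota_{i;ab}\iota_{j;ab}=8(|\theta|^2g_{ij}-\theta_i\theta_j)$, so $|T|^2=\frac87|\theta|^2+|W|^2$. For $\beta,\gamma\in\Lambda^2_7$, viewed as matrices,
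\begin{equation}\label{eq:cliff}
\beta\gamma+\gamma\beta=-\tfrac14\langle\beta,\gamma\rangle I.
\end{equation}
Indeed, the only common summand of $S^2\Lambda^2_7=\mathbf 1\oplus\mathbf{27}$ and $S^2\R^8=\mathbf 1\oplus\mathbf{35}$ is the trivial one, and the trace fixes the constant. It follows that $T_{a;jb}T_{j;ba}=|\theta|^2-\frac14|T|^2$. The traces of \eqref{eq:ric} and \eqref{eq:H} are therefore
\begin{equation}\label{eq:traces}
R=8\Div\theta+16|\theta|^2-2|T|^2,\qquad\tr H=2\Div\theta+3|T|^2.
\end{equation}
Eliminating $\Div\theta$ gives the pointwise identity
\[
14|W|^2=4\tr H-R.
\]
Writing $\mathcal N=\int(|\operatorname{grad}E|^2+R_-^2)$, we conclude that $\int|W|^4\le C\mathcal N$.

We next bound $\del\theta$. The $2$-form $\del_aT_i$ lies in $\Lambda^2_7$ up to $O(|T|^2)$. So for a unit $\beta\in\Lambda^2_7$, \eqref{eq:cliff} gives
\[
\beta_{ij}\del_aT_{i;ja}=-\tfrac14\langle\beta,\Div T\rangle-\langle\beta,\del\theta\rangle+O(|T|^2).
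\]
Contracting \eqref{eq:ric} with $\beta_{ij}$, we obtain $8\langle\beta,\del\theta\rangle=-\langle\beta,\Div T\rangle+O(|T|^2)$. This controls $\pi_7d\theta$. By Stokes' theorem, $|\int d\theta\wedge d\theta\wedge\Phi|\le C\int|T|^2|\del\theta|$, and hence
\[
\int|\pi_{21}d\theta|^2\le3\int|\pi_7d\theta|^2+C\int|T|^2|\del\theta|.
\]
The divergence of $\theta$ is controlled by \eqref{eq:traces}, and $\int\Ric(\theta,\theta)$ by \eqref{eq:ricweak}. The Bochner formula for $1$-forms and Young's inequality now give
\begin{equation}\label{eq:dtheta}
\int|\del\theta|^2\le C\Big(\mathcal N+\int|\theta|^4\Big).
\end{equation}

Finally, substituting the decomposition of $T$ in \eqref{eq:H} gives
\[
H(\theta,\theta)=\tfrac27|\theta|^2\Div\theta-\tfrac17\langle\theta,\del|\theta|^2\rangle+\tfrac47|\theta|^4-2\theta_i\theta_j\del_bW_{i;jb}+O(|W||T||\theta|^2).
\]
Integrate by parts, and use $\Div\theta=\frac12\tr H-\frac{12}7|\theta|^2-\frac32|W|^2$. The coefficient of $\int|\theta|^4$ becomes $-\frac37\cdot\frac{12}7+\frac47=-\frac8{49}$. Thus
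\[
\frac8{49}\int|\theta|^4\le C\int\big(|H||\theta|^2+|W||\theta||\del\theta|+|W||\theta|^3+|W|^2|\theta|^2\big).
\]
By Young's inequality and \eqref{eq:dtheta}, $\int|\theta|^4\le C\mathcal N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flow}}

Let $V(t)$ be the volume. By \eqref{eq:traces}, $\int\tr H=6E$. So along \eqref{GF} we have $V'=-12E$ and $E'=-2\int|\operatorname{grad}E|^2$. The scale-invariant quantities $\hat E=V^{-3/4}E$ and $\hat G=V^{-1/2}\int|\operatorname{grad}E|^2$ satisfy
\[
(V^{1/4})'=-3\hat E,\qquad V^{1/4}\hat E'=9\hat E^2-2\hat G\le0.
\]
The last inequality follows from $36E^2=(\int\tr H)^2\le8V\int|H|^2$. Thus $\hat E$ is non-increasing and integrable on $[0,\infty)$, so $\hat E\le C/t$. Here and below, constants may depend on the solution. The second identity then shows that $\hat G$ is integrable. For large $k$, choose $t_k\in[k,k+1]$ with $\hat G(t_k)\le1$.

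Let $\Phi_k$ be the unit volume rescaling of $\Phi(t_k)$. Since $V$ is non-increasing, its scalar curvature is at least $-Ct_k^N$. By Proposition~\ref{prop:L4},
\[
\int|T_k|^2\le Ct_k^{-1},\qquad\int|T_k|^4\le Ct_k^{2N}.
\]
Put $\gamma=1/(2N+2)$ and $p=2+2\gamma$. H\"older's inequality gives
\[
\int|T_k|^p\le\Big(\int|T_k|^2\Big)^{1-\gamma}\Big(\int|T_k|^4\Big)^\gamma\le Ct_k^{-\gamma}\longrightarrow0.
\]
The result now follows from Theorem~\ref{thm:main}. \qed

\begin{remark}
If Theorem~\ref{thm:main} holds for $p=2$, then the scalar curvature hypothesis in Theorem~\ref{thm:flow} can be dropped. Our proof does not reach this case, because the ellipticity constant $q-1$ in \eqref{eq:Q} vanishes at $p=2$.
\end{remark}

\end{document}
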